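\documentclass[a4paper,abstracton,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{ctr}{}[section]
\newtheorem{theorem}[ctr]{Theorem}
\newtheorem{lemma}[ctr]{Lemma}
\newtheorem{corollary}[ctr]{Corollary}
\newtheorem{conjecture}[ctr]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\overline{\mathbb P}}

\title{On the distinguishing game for graphs without involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In the distinguishing game two players, Gentle and Rascal, take turns colouring the vertices of a finite graph, and Gentle wins if no non-trivial automorphism preserves the final colouring.
Gravier, Meslem, Schmidt, and Slimani conjectured that if the graph has no automorphism of order $2$, then Gentle wins with sufficiently many colours, whoever starts.
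We prove this with a number of colours which does not depend on the graph: $20$ colours always suffice, and $2$ colours suffice if Gentle has the last move.
Both statements hold for all permutation groups of odd order.
\end{abstract}

\section{Introduction}

A colouring of the vertices of a graph is \emph{asymmetric}, or \emph{distinguishing}, if every non-trivial automorphism maps some vertex to a vertex of a different colour. Such colourings go back to Babai \cite{babai} and to Albertson and Collins \cite{AC}, and the definition makes sense for any permutation group. A classical theorem of Gluck \cite{gluck} says that every permutation group of odd order has an asymmetric colouring with $2$ colours.

We study what remains of this theorem when half of the colouring is chosen by an adversary. In the \emph{distinguishing game} of Gravier, Meslem, Schmidt, and Slimani \cite{GMSS}, two players alternately pick an uncoloured vertex of a finite graph $G$ and give it one of $q$ colours. Gentle wins if the final colouring is asymmetric, and Rascal wins otherwise. The least $q$ for which Gentle has a winning strategy is denoted by $D_{\mathcal G}(G)$ if Gentle starts, and by $D_{\mathcal R}(G)$ if Rascal starts. If there is no such $q$, then the value is $\infty$.

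Infinite values do occur. If $G$ has an automorphism of order $2$ and Rascal has the last move, then he wins with any number of colours by copying Gentle's moves along this automorphism \cite[Proposition 2.2]{GMSS}. Hence an involution makes at least one of the two parameters infinite. The following conjecture asserts the converse.

\begin{conjecture}[Gravier, Meslem, Schmidt, Slimani \cite{GMSS}]
\label{con:game}
If $G$ has no automorphism of order $2$, then $D_{\mathcal G}(G)$ and $D_{\mathcal R}(G)$ are both finite.
\end{conjecture}

It is shown in \cite{GMSS} that both parameters equal $2$ if the order of $\Aut G$ is an odd prime, and we are not aware of any further cases. The other upper bounds in \cite{GMSS,GMSS2}, for instance those for cycles, hypercubes, and Cartesian products, concern the order of play in which Gentle has the last move. The opposite order is harder, since Rascal can then force Gentle to move first in every pair of a pairing strategy.

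In this paper we prove Conjecture \ref{con:game} with an absolute bound. If $\Aut G$ is non-trivial and has odd order, then
\[
 \min\{D_{\mathcal G}(G),D_{\mathcal R}(G)\}=2
 \qquad\text{and}\qquad
 \max\{D_{\mathcal G}(G),D_{\mathcal R}(G)\}\leq 20.
\]
Thus both parameters are finite if and only if $G$ has no involution. The first statement is proved for all permutation groups of odd order, and so it strengthens Gluck's theorem. We do not claim that the constant $20$ is optimal.

As in the work of Gluck \cite{gluck} and Seress \cite{seress}, we use induction along systems of blocks. In the game, Gentle cannot in general stop two blocks from receiving equivalent colourings. We construct randomised strategies under which \emph{three} blocks are unlikely to do so, and for groups of odd order this is enough. Random play has been used to obtain winning strategies in other colouring games, see for example Pegden \cite{pegden}. Our sums over subgroups of prime order are game versions of the counting argument in \cite{CNS,RS}.

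\section{Definitions and auxiliary results}

All sets and groups are finite. Let $\Gamma$ be a permutation group on $\Omega$. A colouring of $\Omega$ is \emph{asymmetric} if its stabiliser in $\Gamma$ is trivial, and two colourings have the same \emph{$\Gamma$-type} if they lie in the same orbit under $\Gamma$. The distinguishing game on $\Omega$ is defined as for graphs.

We first collect some facts about primitive groups. Let $K$ be a primitive group of odd order and degree $k>1$. By the Feit--Thompson theorem \cite{FT} it is soluble. Hence $k=r^d$ for an odd prime $r$, and $K=V\rtimes L$ acts by affine maps on $V=\F_r^d$, where $L\leq \mathrm{GL}(V)$ is irreducible. In particular, $L$ has no non-trivial normal $r$-subgroup.

\begin{theorem}[Seress \cite{seress}]
\label{thm:seress}
For every primitive group $K$ of odd order there is a set of at most three points whose pointwise stabiliser is trivial. Consequently $|K|\leq k^3$.
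\end{theorem}

Denote by $K_k$ the group of all maps $x\mapsto ax^\phi+b$ on $\F_k$, where $a\in\F_k^*$ and $\phi\in\Aut\F_k$ both have odd order, and $b \in \F_k$.

\begin{lemma}
\label{lem:structure}
Every subgroup of prime order of $K$ has at most $3k/7$ orbits. If $k<343$, then $k\neq 9$, and $V$ can be identified with $\F_k$ so that $K\leq K_k$.
\end{lemma}

\begin{proof}
A subgroup of odd prime order with at most $k/7$ fixed points has at most $k/7+2k/7$ orbits. If it has more fixed points, then they form an affine hyperplane and $r\in\{3,5\}$. Since $\F_r^*$ is then a $2$-group, the linear part $h$ of a generator has determinant $1$ and is a transvection. For $r=5$ there are $9k/25<3k/7$ orbits.

For $r=3$ we derive a contradiction. By the Baer--Suzuki theorem, an element which generates a $3$-group with each of its conjugates lies in a normal $3$-subgroup. So $h$ has a conjugate $h'$ in $L$ such that $\langle h,h'\rangle$ is not a $3$-group. Write $hx=x+\lambda(x)v$ and $h'x=x+\lambda'(x)v'$. If $\lambda(v')=0$ or $\lambda'(v)=0$, then $\langle h,h'\rangle$ is unipotent. Otherwise it induces $\mathrm{SL}_2(3)$ on $\langle v,v'\rangle$ and has even order. Both are impossible.

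Now let $k<343$. We may assume that $d>1$, so either $d\in\{2,4\}$ or $k\in\{27,125,243\}$. The Fitting subgroup $F$ of $L$ is non-trivial and has order coprime to $r$. By Clifford's theorem, the number of homogeneous components of $V$ under $F$ is an odd divisor of $d$. If there were several, they would be lines over $\F_3$ or $\F_5$, and $F$ would act trivially. Hence $V$ is a sum of copies of one faithful irreducible $F$-module. The dimension of this module over its endomorphism field $E$ divides both $|F|$ and $d$. If it were larger than $1$, then $E$ would be $\F_3$ or $\F_5$, although the non-trivial centre of $F$ embeds in $E^*$.

Thus $F\leq E^*$, the algebra spanned by $F$ is $E$, and $V$ is a vector space over $E$. Since $F$ contains its centraliser in $L$, the quotient $L/F$ embeds in $\Aut E$. If $d\in\{2,4\}$, then $L=F$, and we identify $V$ with $\F_k$ as an $E$-space. As $F\neq 1$, this also excludes $k=9$. In the other three cases $E=\F_k$, and $L$ acts semilinearly on the line $V$. Here $\Gamma\mathrm L_1(k)$ is the direct product of the $2$-group $\F_r^*$ and the stabiliser of $0$ in $K_k$, so $K\leq K_k$.
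\end{proof}

For $k<343$, the subgroups of prime order of $K_k$ are the following.
\begin{itemize}
\item There are $(k-1)/(r-1)$ groups of translations. They have order $r$ and no fixed points.
\item For every odd prime $p$ dividing $k-1$ and every point, there is one group of order $p$ which consists of maps $x \mapsto ax+b$ and fixes exactly this point.
\item If $k\in\{27,125,243\}$, then there are also groups of order $d$ generated by maps with $\phi\neq 1$. They have at most $r$ fixed points.
\end{itemize}
For $k=27$, a group of the last kind has a unique generator $x\mapsto ax^3+b$. Since $a$ is a square, conjugation by a scalar brings it to the form $x\mapsto x^3+b'$, and this map has order $3$ if and only if $b'$ has trace $0$. So there are $13\cdot 9=117$ such groups.

For a subgroup $P\leq K$ of prime order, let $o(P)$ be its number of orbits, and set
\[
 t(P)=\frac{k+1}2-o(P),\qquad
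 u(P)=\Bigl\lfloor\frac{|P|}3\Bigr\rfloor\cdot(\text{number of non-trivial orbits of }P).
\]
Thus there are $u(P)$ disjoint triples of points, each contained in an orbit of $P$. Note that $u(P)$ is at least one fifth of the number of moved points, and so $u(P)\geq 2k/15$. Summing over all subgroups of prime order, define
\[
 \delta_1=\sum_P 20^{-t(P)},\qquad \delta_2=\sum_P\Bigl(\frac29\Bigr)^{u(P)},\qquad \delta_3=\sum_P2^{-t(P)}.
\]

\begin{corollary}
\label{cor:numbers}
Let $K$ be a primitive group of odd order and degree $k>1$.
\begin{enumerate}[label=(\roman*)]
\item \label{itm:num-base} If $k\geq5$, then $\delta_1<1$ and $|K|^2\,20^{-(k-1)/2}\leq\frac29(1-\delta_1)^3$.
\item \label{itm:num-step} We have $\delta_2<1$ and $|K|^2(\frac29)^k\leq\frac29(1-\delta_2)^3$.
\item \label{itm:num-pair} If $k\notin\{7,11,13,19,25,27,31\}$, then $\delta_3<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
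Let $N$ be the number of subgroups of prime order. For $k<343$ we may estimate all quantities in $K_k$.

First let $k\geq47$. We claim that there is $w$ with $1\leq w\leq k/6$ such that $N<2^w$ and $t(P)\geq w$ for all $P$. For $k\geq343$ take $w=k/14+1/2$, and use Lemma \ref{lem:structure} together with $N\leq k^3/2$. For $k\in\{125,243\}$ take $w=18$, noting that $|K_k|<2^{18}$. In the remaining cases $k-1$ has at most three odd prime divisors, so $N\leq4k$, and we take $w=(k-1)/6$. The claim gives $\delta_3<1$ and $\delta_1<1/2$. Since $2u(P)\geq4k/15\geq w+1$, it also gives $\delta_2<1/2$. Hence the right-hand sides in \ref{itm:num-base} and \ref{itm:num-step} are at least $1/36$. By Theorem \ref{thm:seress} the left-hand sides are at most $k^64^{1-k}<1/36$.

For $13\leq k<47$, the list above shows that $|K|\leq1053$, $N\leq157$, $t(P)\geq2$, and $u(P)\geq4$. Again $\delta_1,\delta_2<1/2$, and the left-hand sides are at most $1053^2\cdot20^{-6}<1/36$. For smaller $k$ the values for $K_k$ are as follows.
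\[
\begin{array}{c|cccc}
 k&3&5&7&11\\ \hline
 |K_k|&3&5&21&55\\
 \delta_1& &20^{-2}&7\cdot20^{-1}+20^{-3}&11\cdot20^{-3}+20^{-5}\\
 \delta_2&2/9&2/9&32/81&404/729
\end{array}
\]
They satisfy \ref{itm:num-base} and \ref{itm:num-step}. The closest cases are \ref{itm:num-base} for $k=7$, where the two sides are $0.055\ldots$ and $0.060\ldots$, and \ref{itm:num-step} for $k=3$, which reduces to $324\leq343$.

It remains to check \ref{itm:num-pair} for $k\in\{3,5,17,23,29,37,41,43\}$. For these primes
\[
 \delta_3\leq2^{-(k-1)/2}+k\sum_{p}2^{-(k-1)(p-2)/(2p)},
\]
where $p$ runs over the odd prime divisors of $k-1$. The largest of the eight values is $2^{-18}+37/64$.
\end{proof}

We now turn to strategies. The \emph{passing game} on a set $\Omega$, called the \emph{board}, is played in rounds until the board is full. In each round Rascal either colours a point or passes, and then Gentle colours a point if one is left. The distinguishing game is the special case in which Rascal never passes, except in the first round if Gentle is to start.

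A \emph{strategy} $\sigma$ assigns probabilities $\sigma(m\mid x)$ to the legal moves $m$ after every history $x$ at which Gentle has to move. The \emph{weight} of a complete play is the product of the probabilities of Gentle's moves in it. We call $\sigma$ \emph{safe} if every play of positive weight ends in an asymmetric colouring.

We also play on several boards at once, each with its own strategy. In every round Rascal selects a board which is not full, and a round of the passing game is played there. Gentle uses only the history of that board, whereas Rascal may use the whole past. For an event $A$ concerning the final colourings, let $\PP(A)$ be the largest probability of $A$ that Rascal can achieve. By backward induction, this maximum is attained by deterministic play. Clearly $\PP(A\cup B)\leq\PP(A)+\PP(B)$.

\begin{lemma}
\label{lem:product}
Divide the boards into disjoint families, and let $A_j$ be an event which depends only on the $j$-th family. Then $\PP(\bigcap_jA_j)\leq\prod_j\PP(A_j)$, where the $j$-th factor is computed in the game on the $j$-th family alone.
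\end{lemma}

\begin{proof}
Between rounds, let $v_j$ be the largest probability of $A_j$ that Rascal can achieve in the game on the $j$-th family, starting from its current history. A round in this family does not increase the expectation of $v_j$, whatever Rascal does, and it leaves all other $v_i$ unchanged. Hence $\prod_jv_j$ is a supermartingale. It starts at $\prod_j\PP(A_j)$ and ends at the indicator of $\bigcap_jA_j$.
\end{proof}

The next lemma removes unwanted outcomes without making any other play much more likely. It is Doob's $h$-transform \cite{doob}, applied to the value of the game.

\begin{lemma}
\label{lem:condition}
Let $\sigma$ be a strategy on one board, and let $B$ be a set of colourings with $\PP(B)\leq\delta<1$. Then there is a strategy $\sigma'$ under which every play ending in $B$ has weight $0$, and every play has at most $(1-\delta)^{-1}$ times its weight under $\sigma$.
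\end{lemma}

\begin{proof}
For a history $x$, let $h(x)$ be the least probability of avoiding $B$ to which Rascal can hold $\sigma$, starting from $x$. Then $h(\emptyset)\geq1-\delta$. A move or pass of Rascal does not decrease $h$, and at Gentle's turns $h(x)=\sum_m\sigma(m\mid x)h(xm)$. Define
\[
 \sigma'(m\mid x)=\sigma(m\mid x)\frac{h(xm)}{h(x)}
\]
if $h(x)>0$, and let $\sigma'$ agree with $\sigma$ otherwise. Along a play of positive weight under $\sigma'$ the function $h$ stays positive. So it ends with value $1$, and the play avoids $B$. The ratio of the two weights is the product of $h(xm)/h(x)$ over Gentle's moves. The corresponding factors for Rascal are at least $1$, and if we include them, then the product telescopes to $1/h(\emptyset)$.
\end{proof}

Against deterministic play of Rascal on three boards, the probability of an event is a sum of products of three weights. Hence replacing $\sigma$ by $\sigma'$ on three copies of the board increases $\PP$ by a factor of at most $(1-\delta)^{-3}$.

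\begin{lemma}
\label{lem:random}
Consider $m$ boards of odd size $k$, on each of which Gentle gives the first uncoloured point a uniformly random one of $q$ colours. Partition the $mk$ points into $n$ classes, and let $A$ be the event that every class is monochromatic. Then $\PP(A)\leq q^{-t}$, where $t=m(k-1)/2+1-n$.
\end{lemma}

\begin{proof}
We may assume that $t>0$. On a given board Rascal never colours two points in a row. So Gentle colours at least $(k-1)/2$ of the $k-1$ points following the first one on that board. This gives at least $m(k-1)/2$ moves of Gentle, none of which colours the first point of the whole game. At most $n-1$ of them colour the first point of a class. Hence in every play Gentle moves at least $t$ times in a class which already contains a coloured point. Each of the first $t$ such moves repeats the first colour of its class with conditional probability $1/q$.
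\end{proof}

Finally, given strategies on disjoint boards $\Delta_1,\dots,\Delta_k$, define their \emph{sum}, a strategy on the union, as follows; compare the fibre strategy of \cite{GMSS2}. If Rascal colours a point of $\Delta_i$ without filling it, then Gentle answers in $\Delta_i$. If Rascal passes or fills $\Delta_i$, then Gentle takes the first $\Delta_j$ which is not full, records a pass there, and answers this pass. One round on the union thus amounts to one or two rounds on the separate boards, which Rascal could have selected himself. Consequently every upper bound on $\PP$ for the separate boards also holds for the sum, and the same is true for several copies of the union.

\section{Proof of the main result}

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a permutation group of odd order on $\Omega$. Then Gentle wins the distinguishing game with $20$ colours, whoever starts. If he has the last move, then he wins with $2$ colours.
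\end{theorem}

A group without involutions has odd order, so the case $\Gamma=\Aut G$ proves Conjecture \ref{con:game} and the bounds stated in the introduction.

\begin{proof}
A \emph{signed pairing} of a set of odd size consists of one \emph{spare} point, a partition of the other points into pairs, and a sign in $\F_2$ for each pair. A colouring $c$ with values in $\F_2$ \emph{obeys} it if $c(x)+c(y)$ equals the sign of $\{x,y\}$ for every pair.

We will show by induction on the degree that every transitive group $\Gamma$ of odd order and degree larger than $1$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item \label{itm:strategy} There is a safe strategy with $20$ colours such that, if it is used on three copies of the board, then
\[
 \PP(\text{all three colourings have the same $\Gamma$-type})\leq\tfrac29.
\]
\item \label{itm:pairing} There is a signed pairing such that every colouring which obeys it is asymmetric.
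\end{enumerate}
Note that both properties pass from a group to its subgroups.

\subsection{Constructing the winning strategies}

Let us first deduce the theorem. A colouring is asymmetric for $\Gamma$ provided that its restriction to each orbit is asymmetric for the group induced there. With $20$ colours, take the strategies from \ref{itm:strategy} on the non-trivial orbits, and arbitrary strategies on the fixed points. Their sum is safe, so Gentle wins by always making a move of positive probability.

If Gentle has the last move, then either $|\Omega|$ is even and Rascal starts, or $|\Omega|$ is odd and Gentle starts. Take the signed pairings from \ref{itm:pairing} on the non-trivial orbits. Pair up their spare points and the fixed points arbitrarily, with arbitrary signs. One point is left over if and only if Gentle starts, and in this case he colours it first. From then on he answers each move in the same pair, as prescribed by its sign. The final colouring is asymmetric.

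\subsection{Inductive step for imprimitive groups}

Let $\Gamma$ be transitive and imprimitive, and choose a system of maximal proper blocks. Then we can write $\Omega=\Delta\times I$ and $\Gamma\leq H\wr K$, where $H$ is transitive on $\Delta$, the group $K$ is primitive on $I$, both have odd order, and $1<|\Delta|<|\Omega|$. Let $k=|I|$. By induction $H$ satisfies \ref{itm:strategy} and \ref{itm:pairing}, and it suffices to prove these properties for $H\wr K$. We regard a colouring $c$ of $\Omega$ as a family $(c_i)_{i\in I}$ of colourings of $\Delta$.

For \ref{itm:strategy}, use the strategy for $H$ on every block, and let $\sigma$ be the sum. In a play of positive weight every $c_i$ is asymmetric for $H$. So a non-trivial element preserving $c$ induces a non-trivial element of $K$ which preserves the $H$-types of the blocks. Taking a power, we find a subgroup $P\leq K$ of prime order such that the $H$-type is constant on each orbit of $P$. These orbits contain $u(P)$ disjoint triples of blocks. By Lemma \ref{lem:product} and induction,
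\[
 \PP(c\text{ is not asymmetric})\leq\sum_P\Bigl(\frac29\Bigr)^{u(P)}=\delta_2<1.
\]
Lemma \ref{lem:condition} now gives a safe strategy $\sigma'$.

If three colourings $c,c',c''$ have the same $(H\wr K)$-type, then there are $g',g''\in K$ such that $c_i$, $c'_{g'i}$, and $c''_{g''i}$ have the same $H$-type for every $i\in I$. For fixed $g'$ and $g''$ these are conditions on $k$ disjoint triples of blocks. Hence under $\sigma$ the event in \ref{itm:strategy} has probability at most $|K|^2(2/9)^k$, again by Lemma \ref{lem:product}. Under $\sigma'$ its probability is at most
\[
 \frac{|K|^2(2/9)^k}{(1-\delta_2)^3}\leq\frac29
\]
by Corollary \ref{cor:numbers}\ref{itm:num-step}.

For \ref{itm:pairing}, put a copy of the signed pairing for $H$ on every block, and let $\ell_i$ be the spare point of the $i$-th block. On $\{\ell_i\mid i\in I\}$ put the signed pairing for $K$, which exists by induction. Let $c$ obey the resulting pairing. The sum of the colours in the $i$-th block is $c(\ell_i)+s$, where $s$ is the sum of the signs in the pairing for $H$. So an element preserving $c$ induces an element of $K$ preserving $i\mapsto c(\ell_i)$. It therefore fixes every block setwise, and then pointwise by \ref{itm:pairing} for $H$.

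\subsection{Strategies for primitive groups}

We next prove \ref{itm:strategy} for a primitive group $K$ of degree $k$. For $k\geq5$, start with the strategy of Lemma \ref{lem:random}. Applied to one board and the orbits of a subgroup $P$ of prime order, the lemma shows that $P$ preserves the final colouring with probability at most $20^{-t(P)}$. So the colouring fails to be asymmetric with probability at most $\delta_1$, and Lemma \ref{lem:condition} gives a safe strategy.

Three colourings have the same $K$-type only if, for some $g',g''\in K$, the $k$ triples $(x,g'x,g''x)$ with one point on each board are monochromatic. Lemma \ref{lem:random} with $m=3$ and $n=k$ bounds this probability by $20^{-(k-1)/2}$ for each choice of $g'$ and $g''$. For the safe strategy we thus obtain the bound
\[
 \frac{|K|^2\,20^{-(k-1)/2}}{(1-\delta_1)^3}\leq\frac29
\]
by Corollary \ref{cor:numbers}\ref{itm:num-base}.

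For $k=3$ the group is cyclic, and every non-constant colouring is asymmetric. In every play Gentle moves at least once on a non-empty board; call the first such move his \emph{key move}. In it he chooses uniformly among the $19$ colours different from that of the first coloured point. His other choices are arbitrary. This strategy is safe.

Colourings of the same type use the same set of at most three colours. Consider the key moves on three boards in the order in which they occur. The first of them gives two distinct colours $a$ and $b$ on its board. The second uses $a$ or $b$ with probability at most $2/19$. If it uses another colour $c$, then the common set would have to be $\{a,b,c\}$. On the remaining board, the first point and the key move would both need colours from this set, which has conditional probability at most $2/19$. The total is at most $4/19<2/9$.

\subsection{Pairings for primitive groups}

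It remains to prove \ref{itm:pairing} for a primitive group $K$ acting on $V$. Except for $k=7$, we take $0$ as the spare point and use the pairs $\{x,-x\}$. For $S\subseteq V$, let the \emph{boundary} $\partial S$ be the set of pairs with exactly one point in $S$. For a subgroup $P$ of prime order put
\[
 C(P)=\{\partial S\mid S\text{ is invariant under }P\}.
\]
This is the cut space of the multigraph whose vertices are the orbits of $P$ and whose edges are the pairs. It is spanned over $\F_2$ by the boundaries of the orbits, and $|C(P)|\leq2^{o(P)-1}$.

Suppose that a set $U$ of pairs lies in no $C(P)$, and give sign $1$ exactly to the pairs in $U$. The colour classes of an obeying colouring have boundary $U$, so this colouring is asymmetric. There are $2^{(k-1)/2}$ sets of pairs, and $\sum_P|C(P)|\leq2^{(k-1)/2}\delta_3$. Hence $U$ exists whenever $\delta_3<1$. By Corollary \ref{cor:numbers}\ref{itm:num-pair}, only seven degrees remain. For these we may assume that $K=K_k$. Scalars and field automorphisms normalise $K_k$ and commute with $\partial$.

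\medskip
\emph{Degree $7$.}
Take the spare point $0$, the pairs $\{1,5\}$ and $\{2,6\}$ with sign $1$, and the pair $\{3,4\}$ with sign $0$. In an obeying colouring, the colour class of $0$ either has five elements or is one of the arithmetic progressions $\{0,1,2\}$, $\{6,0,1\}$, $\{5,0,2\}$, $\{5,6,0\}$. No set of five elements is invariant under a subgroup of order $3$ or $7$. The invariant sets of three elements are the translates of $\pm\{1,2,4\}$, and these are not arithmetic progressions.

\medskip
\emph{Degree $31$.}
If $P$ fixes $0$, then $-1$ permutes its non-trivial orbits in pairs with equal boundaries. So $|C(P)|\leq2^{15/|P|}$ in this case. Adding the contributions of the orders $31$, $3$, and $5$ gives
\[
 \sum_P|C(P)|\leq1+(30\cdot2^{10}+2^5)+(30\cdot2^6+2^3)=32681<2^{15}.
\]

\medskip
\emph{Degrees $11$, $13$, $19$, and $25$.}
We choose $U$ with two elements. If $P$ consists of translations or fixes $0$, then $-1$ permutes its orbits, and the size of every member of $C(P)$ is divisible by $|P|$. Every other $P$ is conjugate under a scalar to the unique subgroup $P_1$ of prime order fixing $1$. So it suffices that no scalar multiple of $U$ lies in $C(P_1)$.

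In the table, $x$ stands for $\{x,-x\}$. For $k=25$ we write $ij$ for $i+j\omega$, where $\omega^2+\omega+1=0$.
\[
\begin{array}{c|l|l}
 k&\text{boundaries of the orbits of }P_1&\text{two-element sets in }C(P_1)\\ \hline
 11&\{1\},\{2,4\},\{1,2,4\}&\{2,4\}\\ \hline
 13&\{1\},\{3\},\{2,5\},\{1,4,5\},\{2,3,4\}&\{1,3\},\{2,4\},\{2,5\},\{4,5\}\\ \hline
 19&\{1\},\{3\},\{6,9\},\{1,2,6\},&\{1,3\},\{2,6\},\{2,9\},\\
   &\{2,7,8\},\{3,5,8\},\{5,7,9\}&\{5,8\},\{6,9\}\\ \hline
 25&\{10\},\{20\},\{14,21\},\{01,11,20\},&\{10,20\},\{01,11\},\{02,22\},\\
   &\{01,02,24\},\{02,13,14\},\{10,13,23\},&\{13,23\},\{14,21\}\\
   &\{11,22,24\},\{21,22,23\}&
\end{array}
\]
For $k=11,13,19$ we can take $U=\{1,3\},\{1,5\},\{1,2\}$, respectively. For $k=25$, the scalars induce a regular cyclic group on the twelve pairs. It has six orbits on two-element sets, and at most five of them meet $C(P_1)$.

\medskip
\emph{Degree $27$.}
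Let $\theta^3=\theta+1$. Writing $c_0c_1c_2$ for $c_0+c_1\theta+c_2\theta^2$, the powers $\theta^0,\dots,\theta^{12}$ are
\[
 100,\ 010,\ 001,\ 110,\ 011,\ 111,\ 121,\ 122,\ 202,\ 210,\ 021,\ 112,\ 201,
\]
and $\theta^{13}=1$. Give the pair $\{\theta^i,-\theta^i\}$ the label $i\in\Z_{13}$. Scalars and field automorphisms act on labels by the maps $i\mapsto3^ei+j$, and \emph{images} below are taken under these maps. Let
\[
 W=\{0,1,3,7\},\qquad U=\Z_{13}\setminus W.
\]
It suffices to show that no image of $U$ lies in $C(P)$, for one $P$ from each class under conjugation by scalars and field automorphisms.

If $P$ has order $13$, then we may assume that it fixes $0$ or $1$. In the first case $C(P)=\{\emptyset,\Z_{13}\}$. In the second case $C(P)$ is spanned by $\{0\}$ and $\{1,3,7,8,9,11\}$. Neither space has a member with nine elements.

For order $3$, note that the images of $W$ containing $0$ are the sets $\{0\}\cup T$, where $T$ is one of the triples
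\begin{equation}
\label{eq:triples}
\begin{array}{llll}
 \{1,3,7\},&\{2,6,12\},&\{4,10,11\},&\{6,7,9\},\\
 \{3,8,9\},&\{5,6,10\},&\{4,7,12\},&\{1,5,8\},\\
 \{1,9,11\},&\{2,4,5\},&\{8,10,12\},&\{2,3,11\}.
\end{array}
\end{equation}
The elements of trace $0$ are those in the span of $1$ and $\theta$. So we may assume that $P$ is generated by $x\mapsto x+1$, or by $x\mapsto x^3+b$ with $b\in\{0,-1,\theta-1\}$.

For $x\mapsto x^3$, all members of $C(P)$ are invariant under $i\mapsto3i$. If an image of $U$ were invariant, then its four-element complement would consist of $0$ and an invariant triple. But no triple in \eqref{eq:triples} is invariant.

For the other three generators, computing the orbits gives the following spanning sets of $C(P)$. In the last row we have subtracted $1$ from all labels, which amounts to conjugation by a scalar.
\[
\begin{array}{l|l}
 x+1&\{1,3,9\},\{2,8,12\},\{4,5,7\},\{6,10,11\}\\ \hline
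 x^3-1&\{1\},\{3\},\{9\},\ \{2,7,10\},\{4,6,8\},\{5,11,12\},\\
      &\{2,4,11\},\{5,8,10\},\{6,7,12\}\\ \hline
 x^3+\theta-1&\{1\},\{7\},\{11\},\{12\},\{2,8\},\{3,9\},\{4,5\},\{6,10\},\{3,4,6\}
\end{array}
\]
Each of these spaces contains $\Z_{13}\setminus\{0\}$, and none of its members contains $0$. If it contained an image of $U$, it would therefore contain a triple from \eqref{eq:triples}. In the first space, the only triples are the four listed ones. In the second, the six listed triples are the vertex stars of a $K_{3,3}$, so the only triples are these and $\{1,3,9\}$. None of them occurs in \eqref{eq:triples}. Every member of the third space meets both $\{2,8\}$ and $\{3,4,5,9\}$ in an even number of elements, and no triple in \eqref{eq:triples} does so. This proves \ref{itm:pairing} and completes the induction.
\end{proof}

\subsection{Number of necessary colours}

The bound $2$ in Theorem \ref{thm:main} is best possible for every non-trivial group. For permutation groups it does not extend to the other order of play. Let $\Z_3\wr\Z_3$ act on three blocks of size $3$, and let Rascal start, with two colours. If Gentle moves in an empty block, then Rascal moves in the other empty block, and otherwise he fills the block in which Gentle has just moved. In this way Rascal colours the last point of every block. If its first two points have the same colour, then he makes it monochromatic and wins. Otherwise he uses the first colour. If the latter happens in all blocks, then their colourings agree up to rotation, and again he wins.

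Hence the least number of colours which suffices for all permutation groups of odd order lies between $3$ and $20$. We do not know its value, nor whether $2$ colours suffice for all undirected graphs without involutions.

\end{document}
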